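\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\hI}{\widehat{\mathcal{I}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\act}{\mathbin{\triangleright}}

\begin{document}

\title{Realizing equivariant distributive laws by $N_\infty$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every compact Lie group, a pair of indexing systems is realized by one $N_\infty$-operad acting on another if and only if the pair is compatible. This extends the realization theorem for a single $N_\infty$-operad and proves a conjecture of Chan, Cho, Mehrle, Ocal, Osorno, Szczesny, and Verdugo. We then solve the realization problem when the acting operad is prescribed, and for actions indexed by an arbitrary directed graph, where a new obstruction appears. In particular, we determine which indexing systems come from an $N_\infty$-operad that acts on itself.
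\end{abstract}

\maketitle

\section{Introduction}

The $N_\infty$-operads of Blumberg and Hill \cite{BH15} describe a homotopy commutative operation on an object with a $G$-action, together with a chosen supply of transfers or norms. This supply is recorded by an indexing system, or equivalently by a sequence of families of subgroups of the groups $G\times\Sigma_n$. Blumberg and Hill conjectured that every indexing system comes from an operad. This realization theorem is the main result of Guti\'errez and White \cite[Theorem 4.7]{GW18}, and it was proven independently by Rubin \cite{Rub21} and by Bonventre and Pereira \cite{BP21}. Szczesny \cite{Szc25} has since given another construction.

A ring has two operations, related by a distributive law. May \cite{May77, May09} encodes such a law as an \emph{action} of a multiplicative operad $P$ on an additive operad $Q$, also called a pairing. The corresponding relation between indexing systems is the \emph{compatibility} of Blumberg and Hill \cite{BH22}. For finite $G$, Chan, Cho, Mehrle, Ocal, Osorno, Szczesny, and Verdugo \cite{CCM25} showed that an action forces compatibility, and they conjectured that every compatible pair arises from an action \cite[Conjecture 1.2]{CCM25}. They proved this when the additive indexing system is complete and for the pair given by the linear isometries and Steiner operads of a universe, and they showed that realizability is preserved by coinduction. The difficulty is that actions cannot be transported along weak equivalences, so it does not suffice to realize the two indexing systems separately.

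In this paper we prove the conjecture, for all compact Lie groups (Theorem \ref{thm:pairs}). We also give a necessary and sufficient condition for a \emph{prescribed} operad to act on some realization of a given indexing system (Theorem \ref{thm:prescribed}). For instance, a linear isometries operad acts on a realization of every indexing system that is compatible with its own.

One might hope for more, namely a single model for each indexing system such that all compatible pairs are realized at once. For finite $G$, we show that this is possible if and only if $G$ is cyclic. This is a consequence of our main result, Theorem \ref{thm:graph}. Given any directed graph whose vertices are labelled by indexing systems, that theorem decides whether the labels can be realized by $N_\infty$-operads with an action along each edge, and it shows that such a realization is unique up to weak equivalence. The only obstruction beyond compatibility is that an operad which is acted upon must itself act as though its indexing system $\I$ were an explicit larger system $\hI$. A single vertex gives the theorem of Guti\'errez and White, and a single edge gives the conjecture. A single loop shows that $\I$ is realized by an operad acting on itself if and only if $\I=\hI$. In general this is strictly stronger than the necessary condition observed in \cite{CCM25}, that $\I$ be saturated.

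We use several ideas from earlier work. Intersection monoids and their operads are due to Szczesny \cite{Szc25}, and the passage from an action of monoids to an action of operads is the method of \cite{CCM25}. We make fixed point spaces contractible by the chaotic construction, as in \cite{GM17, Rub21}. Our monoids are partially commutative, and we use a form of the normal form of Cartier and Foata \cite{CF69}. The new ingredient is a suboperad, cut out by a hereditary splitting condition, whose fixed points can be computed exactly. We do not use the earlier realization theorems. This is relevant when $\dim G>0$, a case which is included in the statement of \cite{GW18} but is described as not fully established in \cite[Section 2]{BM25}.

Section \ref{sec:prelim} recalls indexing systems, operad actions, and intersection monoids. In Section \ref{sec:split} we construct our operads and compute their admissible sets. In Section \ref{sec:pairs} we prove the conjecture and treat prescribed operads. In Section \ref{sec:graph} we define $\hI$ and prove the main theorem. Appendix \ref{appendix} shows that the spaces of the operads in Theorems \ref{thm:pairs} and \ref{thm:graph} have the homotopy type of equivariant CW complexes.

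\section{Preliminaries}\label{sec:prelim}

In this section we fix our conventions and record some elementary facts. Throughout, $G$ is a compact Lie group, subgroups are closed, and actions are continuous. We write $H^\circ$ for the identity component of $H$, and $H_t$ for the stabilizer of a point $t$.

\subsection{Spaces}

Spaces are compactly generated and weak Hausdorff. We use the following standard facts \cite[Appendices A and B]{Sch18}. Equalizers are closed, the quotient by a closed equivalence relation is weak Hausdorff, and finite products of quotient maps are quotient maps. Geometric realization commutes with finite products and with fixed points.

For a space $X$, let $EX$ be the realization of the simplicial space $[n]\mapsto X^{n+1}$. This is the classifying space of the groupoid with objects $X$ and exactly one morphism between any two objects. The two projections $EX\times EX\to EX$ are therefore homotopic, naturally in $X$, and $EX$ is contractible unless $X$ is empty. The functor $E$ preserves finite products and fixed points, and there is a natural map $X\to EX$.

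\subsection{Equivariant operads}

A \emph{$G$-operad} is an operad in $G$-spaces. As in \cite{May09, CCM25}, all operads are \emph{reduced}, that is, $P(0)=\{*\}$. We index operads by finite sets and bijections, so that composition takes the form
\[
\gamma\colon P(T)\times\prod_{t\in T}P(S_t)\longrightarrow P\Big(\coprod_{t\in T}S_t\Big).
\]
The space $P(1)$ is a monoid, whose unit we denote by $1$. For $p\in P(T)$ and $t\in T$, let $p|_t\in P(1)$ be the result of inserting $*$ in all inputs other than $t$.

If $H\le G$ and $S$ is a finite $H$-set, then $H$ acts on $P(S)$ through both $G$ and $S$. Thus $P(S)^H\cong P(n)^{\Gamma_S}$, where $n=|S|$ and $\Gamma_S\le G\times\Sigma_n$ is the graph of the action on $S$. We call $S$ \emph{admissible} if $P(S)^H\neq\varnothing$. An \emph{$N_\infty$-operad} is a $G$-operad such that $\Sigma_n$ acts freely on $P(n)$, trivial $H$-sets are admissible, and $P(S)^H\simeq *$ for all admissible $S$.

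\begin{definition}
An \emph{indexing system} $\I$ consists of a class $\I(H)$ of finite $H$-sets for each $H\le G$, subject to two conditions.
\begin{enumerate}
\item[(I1)] These classes contain all finite trivial sets, including $\varnothing$, and are closed under isomorphism, conjugation, and restriction.
\item[(I2)] If $S\to T$ is a map of finite $H$-sets with $T\in\I(H)$, and each fiber $S_t$ lies in $\I(H_t)$, then $S\in\I(H)$.
\end{enumerate}
\end{definition}

Given (I1), condition (I2) is equivalent to closure under $H$-subsets, finite coproducts, finite products, and self-induction, which is the definition in \cite{BH15}. Under $S\mapsto\Gamma_S$, indexing systems correspond to the realizable sequences of \cite[Definition 4.6]{GW18}. Composing fixed points shows that the admissible sets of an $N_\infty$-operad form an indexing system, which the operad is said to \emph{realize}.

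\subsection{Compatible pairs}

For a map $S\to T$ of finite $H$-sets, let $\Pi(S/T)=\prod_{t\in T}S_t$ denote its $H$-set of sections.

\begin{definition}
A finite $H$-set $T$ \emph{distributes over} an indexing system $\J$ if $\Pi(S/T)\in\J(H)$ whenever $S_t\in\J(H_t)$ for all $t\in T$. A pair $(\I,\J)$ of indexing systems is \emph{compatible} if, for all $H$, every member of $\I(H)$ distributes over $\J$.
\end{definition}

We always write the multiplicative system first.

\begin{lemma}\label{lem:dist}
Let $f\colon T'\to T$ be a map of finite $H$-sets.
\begin{enumerate}[\upshape (i)]
\item Trivial $H$-sets distribute over $\J$.
\item If $T$ and all the $H_t$-sets $T'_t$ distribute over $\J$, then so does $T'$.
\item If $f$ is surjective and $T'$ distributes over $\J$, then so does $T$.
\item If $T$ distributes over $\J$, then $T\in\J(H)$. In particular, $\I\subset\J$ if $(\I,\J)$ is compatible.
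\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is closure under products. Part (ii) follows from the formula $\Pi(S/T')=\prod_t\Pi(S_t/T'_t)$. For (iii), $\Pi(S/T)$ embeds in $\Pi(f^*S/T')$. For (iv), characteristic functions of points embed $T$ in $\Pi((T\times\{0,1\})/T)$.
\end{proof}

By (i) and (ii), an $H$-set distributes over $\J$ as soon as its orbits do. Hence $(\I,\J)$ is compatible if and only if $\mathrm{Map}_K(H,S)\in\J(H)$ whenever $H/K\in\I(H)$ and $S\in\J(K)$. For finite $G$ this is the criterion of \cite{BH22}, which is translated into the language of transfer systems in \cite{Cha24}. We call $\I$ \emph{saturated} if $(\I,\I)$ is compatible.

\subsection{Operad actions}

The following is May's definition \cite{May09}, written in terms of finite sets so that the permutations in it become canonical bijections.

\begin{definition}\label{def:action}
An \emph{action} of a $G$-operad $P$ on a $G$-operad $Q$ consists of $G$-maps
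\[
\lambda\colon P(T)\times\prod_{t\in T}Q(S_t)\longrightarrow Q\Big(\prod_{t\in T}S_t\Big),
\]
natural in bijections of $T$ and of the $S_t$, such that
\begin{enumerate}
\item[(A1)] $\lambda\big(\gamma(p;(p_t)_t);(q_{t,r})_{t,r}\big)=\lambda\big(p;(\lambda(p_t;(q_{t,r})_r))_t\big)$;
\item[(A2)] $\lambda\big(p;(\gamma(q_t;(q_{t,s})_s))_t\big)=\gamma\big(\lambda(p;(q_t)_t);(\lambda(p;(q_{t,\sigma(t)})_t))_\sigma\big)$, where $q_t\in Q(S_t)$ and $\sigma$ runs over $\prod_tS_t$;
\item[(A3)] $\lambda(1;q)=q$, and $\lambda(p;1,\dots,1)=1$ for all $p\in P(T)$, including when $T=\varnothing$.
\end{enumerate}
\end{definition}

An action of $P$ can be restricted along any map of $G$-operads $P'\to P$. The properties of $E$ listed above immediately give the following.

\begin{lemma}\label{lem:E}
Let $Q$ be a $G$-operad with free symmetric group actions, for which trivial sets are admissible. Then $EQ$ is an $N_\infty$-operad with the same admissible sets as $Q$. An action of $P$ on $Q$ induces an action of $EP$, and hence of $P$, on $EQ$. \qed
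\end{lemma}

\subsection{Intersection monoids}

We need an equivariant version of the intersection monoids of \cite{Szc25}. We phrase it in terms of disjointness.

\begin{definition}
An \emph{intersection $G$-monoid} is a monoid $N$ in $G$-spaces with a closed, symmetric, irreflexive, $G$-invariant relation $\perp$ such that
\begin{equation}\label{eq:ideal}
u\perp v\quad\Longrightarrow\quad wuu'\perp wvv'\qquad\text{for all } w,u',v'\in N.
\end{equation}
Maps are continuous equivariant homomorphisms that preserve $\perp$. We call $u$ and $v$ \emph{disjoint} if $u\perp v$. A \emph{clique} is a finite set of pairwise disjoint elements, and an \emph{$H$-clique} is an $H$-invariant clique, regarded as an $H$-set. We say that \emph{$N$ distributes over $\J$} if every $H$-clique does, for every $H\le G$.
\end{definition}

Let $C_N(T)\subset N^T$ be the space of families $(u_t)$ with $u_t\perp u_{t'}$ for $t\ne t'$. By \eqref{eq:ideal}, the formula $\gamma((u_t);(v_{t,s}))=(u_tv_{t,s})$ makes $C_N$ a $G$-operad. Its symmetric group actions are free, because $\perp$ is irreflexive.

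\begin{example}\label{ex:unary}
For any $G$-operad $P$, define the relation $\perp$ on $P(1)$ to be the closure of $\{(p|_1,p|_2): p\in P(2)\}$. This set is symmetric, $G$-invariant, and stable under the continuous maps $(u,v)\mapsto(wuu',wvv')$, so the same is true of its closure. Thus, if $\perp$ is irreflexive, then $P(1)$ is an intersection $G$-monoid, and $p\mapsto(p|_t)_t$ is a map of $G$-operads $P\to C_{P(1)}$.
\end{example}

\section{Operads of split families}\label{sec:split}

In this section we construct the operads used in all of our existence results.

\begin{theorem}\label{thm:split}
Let $N$ be an intersection $G$-monoid and $\J$ an indexing system. There are an intersection $G$-monoid $M=M(N,\J)$ and a closed $G$-suboperad $Q=Q(N,\J)$ of $C_M$ with the following properties.
\begin{enumerate}[\upshape (i)]
\item The operad $C_N$ acts on $Q$.
\item If $N$ distributes over $\J$, then the admissible sets of $Q$ are exactly the members of $\J$.
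\end{enumerate}
\end{theorem}

We first define $M$ and $Q$. Fix, independently of $\J$, representatives up to conjugation and isomorphism of the pairs $(H,S)$ with $H\le G$ and $S$ a non-empty finite $H$-set. Let
\[
B=\coprod_{(H,S),\ S\in\J(H)}G\times_HS .
\]
The fibers of the covering maps $G\times_HS\to G/H$ are called \emph{blocks}. They partition $B$ and are permuted by $G$. They have the following properties.
\begin{enumerate}
\item[(B1)] Every $H$-invariant block lies in $\J(H)$.
\item[(B2)] Every non-empty member of $\J(H)$ is isomorphic to an $H$-invariant block.
\item[(B3)] For a finite set $S$, the non-constant maps from $S$ into a single block form a closed subset of $B^S$.
\end{enumerate}
Property (B3) holds because the diagonal is open in a fiber power of a covering.

Let $W=\coprod_{n\ge0}(N\times B)^n$ be the monoid of words in the \emph{letters} $(u,b)\in N\times B$. Let $M$ be its quotient by the relations
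\[
(u,b)(v,c)=(v,c)(u,b)\qquad\text{whenever } u\perp v .
\]
Two words of length $n$ are identified exactly when they differ by a permutation $\tau\in\Sigma_n$ that reverses only pairs of letters with disjoint $N$-coordinates. For each $\tau$ this is a closed condition. Hence $M$ is weak Hausdorff, and is a topological monoid. Moreover, the quotient map $W^S\to M^S$ is closed for each finite set $S$, since for words of fixed lengths the saturation of a closed set is a finite union of closed sets.

The formulas
\[
g(u,b)=(gu,gb),\qquad v\act(u,b)=(vu,b)
\]
define continuous actions of $G$ and of $N$ on $M$ by monoid endomorphisms, and $g(v\act x)=gv\act gx$. By \eqref{eq:ideal},
\begin{equation}\label{eq:commute}
v\perp v'\quad\Longrightarrow\quad (v\act x)(v'\act x')=(v'\act x')(v\act x)\qquad\text{for all }x,x'\in M.
\end{equation}

\begin{definition}\label{def:split}
A finite family $(x_s)_{s\in S}$ in $M$ \emph{splits} if there are $w\in M$, $u\in N$, and a non-constant map $s\mapsto b_s$ from $S$ into a single block, such that
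\[
x_s\in w\,(u,b_s)\,M\qquad\text{for all } s\in S.
\]
For $x,y\in M$, write $x\perp y$ if the family $(x,y)$ splits. Let $Q(S)\subset M^S$ consist of the families whose restriction to every subset of $S$ with at least two elements splits.
\end{definition}

The element $w$ in a splitting is not canonical. The next lemma replaces it by data that the group respects. The sets $T_k(x)$ in it record the layers of the Cartier--Foata normal form of $x$.

\begin{lemma}\label{lem:height}
To each $x\in M$ and $k\ge1$ one can assign a clique $T_k(x)\subset N$ and a function $T_k(x)\to B$, written $u\mapsto x[k,u]$, with the following properties.
\begin{enumerate}[\upshape (i)]
\item $T_k(gx)=gT_k(x)$ and $(gx)[k,gu]=g\cdot x[k,u]$ for all $g\in G$.
\item If $(x_s)$ splits, then there are $k$ and $u\in\bigcap_sT_k(x_s)$ such that the elements $x_s[k,u]$ lie in one block and are not all equal.
\end{enumerate}
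\end{lemma}

\begin{proof}
Represent $x$ by a word $(u_1,b_1)\cdots(u_n,b_n)$. Define the \emph{height} of its $i$th letter recursively by
\[
k_i=1+\max\{k_j: j<i,\ u_j\not\perp u_i\},\qquad\text{where }\max\varnothing=0 .
\]
If $i\neq j$ and $k_i=k_j$, then $u_i\perp u_j$, and in particular $u_i\ne u_j$. So we may put $T_k(x)=\{u_i:k_i=k\}$ and $x[k_i,u_i]=b_i$. Exchanging two adjacent letters with disjoint $N$-coordinates does not change the height of any letter, so these data depend only on $x$. Part (i) holds because $\perp$ is $G$-invariant. Part (ii) holds because the height of the displayed letter in a word $w(u,b)x'$ depends only on $w$ and $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
The split families are the image of the set of $S$-tuples of words which, for some $i$, share their first $i-1$ letters and have $i$th letters $(u,b_s)$ as in Definition \ref{def:split}. This set is closed in $W^S$ by (B3). Hence the relation $\perp$ on $M$ and the subspaces $Q(S)$ are closed. They are $G$-invariant, and $\perp$ is symmetric. It is irreflexive by Lemma \ref{lem:height}(ii). A split family remains split if its members are multiplied on the left by a common element and on the right by arbitrary elements. Thus $M$ is an intersection $G$-monoid, and $Q(S)\subset C_M(S)$.

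To see that $Q$ is a suboperad, let $(x_t)_t\in Q(T)$ and $(y_{t,s})_s\in Q(S_t)$, and let $R\subset\coprod_tS_t$ have at least two elements. If the image of $R$ in $T$ has at least two elements, then a splitting of the corresponding $x_t$ gives a splitting of $(x_ty_{t,s})_{(t,s)\in R}$. Otherwise $R\subset S_t$ for some $t$, and we multiply a splitting of $(y_{t,s})_{s\in R}$ on the left by $x_t$.

(i) For $(v_t)_t\in C_N(T)$ and $x_t=(x_{t,s})_s\in Q(S_t)$, define
\[
\lambda\big((v_t)_t;(x_t)_t\big)=\Big(\prod_{t\in T}v_t\act x_{t,\sigma(t)}\Big)_{\sigma\in\prod_tS_t}.
\]
By \eqref{eq:commute} the order of the factors is irrelevant, so $\lambda$ is natural in bijections. It is continuous and $G$-equivariant.

We check that $\lambda$ lands in $Q$. If $R\subset\prod_tS_t$ has at least two elements, then so does its image $R'$ in $S_t$ for some $t$. Choose a splitting $x_{t,s}\in w(u,b_s)M$ for $s\in R'$. Moving the $t$th factor to the front, we see that the member indexed by $\sigma\in R$ lies in $(v_t\act w)(v_tu,b_{\sigma(t)})M$. This is a splitting over $R$.

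Axioms (A1) and (A3) hold because $\act$ is an action of the monoid $N$ by monoid endomorphisms. Each component of (A2) is an identity of the form
\[
\prod_tv_t\act(y_tz_t)=\Big(\prod_tv_t\act y_t\Big)\Big(\prod_tv_t\act z_t\Big),\qquad y_t,z_t\in M,
\]
and this follows from \eqref{eq:commute}.

(ii) If $\beta$ is an $H$-invariant block, then the family of letters $(1,b)_{b\in\beta}$ lies in $Q(\beta)^H$. By (B2), all members of $\J$ are admissible.

Conversely, let $(x_s)\in Q(S)^H$, so that $x_{hs}=hx_s$. We show that $S\in\J(H)$ by induction on $|S|$, for all $H$ at once. We may assume $|S|\ge2$. By Lemma \ref{lem:height}(ii) there are $k$, $u$, and a block $\beta$ such that the elements $x_s[k,u]$ are all defined, lie in $\beta$, and are not all equal. For $h\in H$ and $s\in S$, Lemma \ref{lem:height}(i) gives
\begin{equation}\label{eq:orbit}
hu\in T_k(x_s)\qquad\text{and}\qquad x_s[k,hu]=h\cdot x_{h^{-1}s}[k,u]\in h\beta .
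\end{equation}
The first statement shows that the orbit $T=Hu$ is an $H$-clique, so it distributes over $\J$. The second shows that the block $h\beta$ depends only on $t=hu$, since it is the block containing $x_s[k,t]$. Call it $\beta_t$. Then $\coprod_t\beta_t\to T$ is an $H$-map whose fibers lie in $\J$ by (B1). Therefore $\prod_t\beta_t\in\J(H)$.

Now consider the $H$-map
\[
S\longrightarrow\prod_{t\in T}\beta_t,\qquad s\longmapsto\big(x_s[k,t]\big)_{t\in T}.
\]
It is not constant, so each of its fibers $S_\sigma$ is a proper subset of $S$. The subfamily $(x_s)_{s\in S_\sigma}$ lies in $Q(S_\sigma)^{H_\sigma}$, so $S_\sigma\in\J(H_\sigma)$ by induction. By (I2), $S\in\J(H)$.
\end{proof}

\begin{remark}\label{rem:functor}
A map $N\to N'$ and an inclusion $\J\subset\J'$ induce, letter by letter, a map $M(N,\J)\to M(N',\J')$. It preserves word length and splittings, and is compatible with $\act$. Thus all of the structure in Theorem \ref{thm:split} is functorial.
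\end{remark}

\section{Realizing compatible pairs}\label{sec:pairs}

In this section we prove the conjecture of \cite{CCM25}, and then determine what can be achieved with a prescribed multiplicative operad.

\begin{theorem}\label{thm:pairs}
Let $\I$ and $\J$ be indexing systems for a compact Lie group $G$. The pair $(\I,\J)$ is compatible if and only if there are $N_\infty$-operads $P$ and $Q$, realizing $\I$ and $\J$ respectively, such that $P$ acts on $Q$.
\end{theorem}

We will apply Theorem \ref{thm:split} twice, starting from the trivial monoid $1$ with the empty relation. Its cliques have at most one element, so it distributes over every indexing system.

\begin{lemma}\label{lem:free}
Every $H$-clique of $M(1,\I)$ lies in $\I(H)$.
\end{lemma}

\begin{proof}
The monoid $M(1,\I)$ is free on $B$. Two words are disjoint exactly when neither is a prefix of the other and the first letters at which they differ lie in the same block. Consider a clique with at least two elements, and let $w$ be their longest common prefix. No element equals $w$. The letters following $w$ are not all equal, and any two distinct ones share a block, so they all lie in one block. Thus the clique splits. It follows that an $H$-clique $T$, indexed by itself, is a point of $Q(1,\I)(T)^H$. Now apply Theorem \ref{thm:split}(ii).
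\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Suppose that $(\I,\J)$ is compatible, and let $N=M(1,\I)$. By Lemma \ref{lem:free}, $N$ distributes over $\J$. By Theorem \ref{thm:split}, the suboperad $Q(1,\I)$ of $C_N$ acts on $Q(N,\J)$, and the admissible sets of these two operads are $\I$ and $\J$. By Lemma \ref{lem:E} we may take $P=EQ(1,\I)$ and $Q=EQ(N,\J)$.

The converse is proven in \cite{CCM25} for finite groups, and we include the short argument. Let $T\in\I(H)$, and let $S\to T$ be an $H$-map with fibers in $\J$. Choose $q_t\in Q(S_t)^{H_t}$ for one $t$ in each orbit, and translate these points to obtain an $H$-fixed family $(q_t)_{t\in T}$. For any $p\in P(T)^H$, the point $\lambda(p;(q_t))$ of $Q(\Pi(S/T))$ is $H$-fixed.
\end{proof}

When $P$ is prescribed, its indexing system does not determine which additive structures it can act on. This is determined instead by the relation $\perp$ of Example \ref{ex:unary}.

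\begin{theorem}\label{thm:prescribed}
A $G$-operad $P$ acts on some $N_\infty$-operad realizing $\J$ if and only if the relation $\perp$ on $P(1)$ is irreflexive and $P(1)$ distributes over $\J$.
\end{theorem}

Necessity rests on an interchange property. Suppose that $P$ acts on $Q$, and write $u\act q=\lambda(u;q)$ for $u\in P(1)$. By (A2) and (A3), $u\act(-)$ is an endomorphism of the underlying non-equivariant operad of $Q$. We also have $g(u\act q)=gu\act gq$. For $q\in Q(S)$ and $q'\in Q(S')$, put
\[
q\boxtimes q'=\gamma(q;q',\dots,q')\in Q(S\times S').
\]
This product is associative, $G$-equivariant, and natural in bijections. On $Q(1)$ it is the monoid product.

\begin{lemma}\label{lem:interchange}
If $u\perp v$ in $P(1)$, then $(u\act q)\boxtimes(v\act q')$ corresponds to $(v\act q')\boxtimes(u\act q)$ under the swap $S\times S'\cong S'\times S$.
\end{lemma}

\begin{proof}
The assertion is a closed condition on $(u,v)$, so we may assume that $(u,v)=(p|_1,p|_2)$ with $p\in P(2)$. By (A1) and (A3), $u\act q=\lambda(p;q,1)$ and $v\act q'=\lambda(p;1,q')$. By (A2),
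\[
\lambda(p;q,q')=\lambda\big(p;\gamma(q;1,\dots,1),\gamma(1;q')\big)=(u\act q)\boxtimes(v\act q').
\]
Writing instead $q=\gamma(1;q)$ and $q'=\gamma(q';1,\dots,1)$ identifies the same element with the other product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prescribed}]
If the conditions hold, then $P$ acts on $Q(P(1),\J)$ through the map $P\to C_{P(1)}$, and we conclude by Theorem \ref{thm:split} and Lemma \ref{lem:E}.

Conversely, let $P$ act on an $N_\infty$-operad $Q$ realizing $\J$. If $u\perp u$ and $q\in Q(2)$, then Lemma \ref{lem:interchange} shows that $(u\act q)\boxtimes(u\act q)$ is fixed by the swap of $\{1,2\}\times\{1,2\}$. This contradicts the freeness of the $\Sigma_4$-action, so $\perp$ is irreflexive.

Let $T=\{t_1,\dots,t_n\}\subset P(1)$ be an $H$-clique, and let $S\to T$ be an $H$-map with fibers in $\J$. Choose an $H$-fixed family of points $q_t\in Q(S_t)$ as in the proof of Theorem \ref{thm:pairs}. By Lemma \ref{lem:interchange}, the point
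\[
(t_1\act q_{t_1})\boxtimes\cdots\boxtimes(t_n\act q_{t_n})\in Q(\Pi(S/T))
\]
does not depend on the ordering of $T$. An element $h\in H$ carries it to the point defined by the ordering $ht_1,\dots,ht_n$. It is therefore $H$-fixed, and $\Pi(S/T)\in\J(H)$.
\end{proof}

\begin{corollary}
Let $U$ be a $G$-universe, and let $\I$ be the indexing system of the linear isometries operad $\sL(U)$. Then $\sL(U)$ acts on some $N_\infty$-operad realizing $\J$ if and only if $(\I,\J)$ is compatible.
\end{corollary}

\begin{proof}
A point of $\sL(U)(T)$ is a $T$-indexed family of isometries $U\to U$ with pairwise orthogonal images. Orthogonality is a closed relation, so it coincides with $\perp$, and it is irreflexive. The $H$-cliques are thus, up to isomorphism, the members of $\I(H)$.
\end{proof}

\begin{example}
If $P$ is an $N_\infty$-operad with $P(1)=\{1\}$, such as the Barratt--Eccles operad, then $1\perp1$. So $P$ acts on no $N_\infty$-operad at all. Compare the discussion of a nonexistent operad pair in \cite{May09}.
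\end{example}

\section{Self-actions and simultaneous realization}\label{sec:graph}

In this section we allow one operad to take part in several actions, on either side. The following example shows that compatibility is then no longer enough.

\begin{example}\label{ex:klein}
Let $G=C_2\times C_2$, and let $U$ be the universe generated by the trivial character and two of the three non-trivial ones. An $H$-set $T$ is admissible for $\sL(U)$ when $\R[T]\otimes U$ embeds $H$-equivariantly in $U$. So the indexing system $\I$ of $\sL(U)$ contains all finite $H$-sets for $H\ne G$, and only the trivial $G$-sets. It is saturated.

Nevertheless, Corollary \ref{cor:self} will show that no realization $Q$ of $\I$ acts on itself. The reason is as follows. For each of the three involutions $h$ there is a $y_h\in Q(1)$ with $y_h\perp hy_h$. An action \emph{on} $Q$ merges these into a single element whose $G$-orbit is a clique with four elements. By Theorem \ref{thm:prescribed}, an action \emph{by} $Q$ then forces the free orbit to be admissible.
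\end{example}

We now describe this obstruction in general.

\begin{definition}\label{def:hat}
Let $\I$ be an indexing system. A subgroup $K$ is \emph{$\I$-rigid} if it acts trivially on every member of $\I(K)$. An \emph{$\I$-chain} is a sequence $K_0\le\dots\le K_r$ of $\I$-rigid subgroups, with $r\ge0$, together with elements $g_1,\dots,g_r$ such that
\[
K_0=K_r^\circ\qquad\text{and}\qquad K_i=\langle K_{i-1},g_i\rangle\quad\text{for } 1\le i\le r.
\]
The last group of an $\I$-chain is called \emph{$\I$-accessible}. Let $a_\I(H)$ be the subgroup of $H$ generated by its open $\I$-accessible subgroups, and let $\hI(H)$ be the class of finite $H$-sets on which $a_\I(H)$ acts trivially.
\end{definition}

For finite $G$, the accessible subgroups are those that can be reached from the trivial group, through rigid subgroups, by adding one generator at a time. In Example \ref{ex:klein} the only rigid subgroups are $1$ and $G$, so $a_\I(G)=1$ and $\hI$ contains all finite $G$-sets.

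\begin{lemma}\label{lem:hat}
The group $a_\I(H)$ is $\I$-accessible, and $\hI$ is a saturated indexing system containing $\I$.
\end{lemma}

\begin{proof}
Connected groups are rigid, and a group generated by rigid subgroups is rigid. If $(K_i)$ and $(K'_j)$ are chains of open subgroups of $H$, ending at $K$ and $K'$, then $(K_i)$ followed by $(\langle K,K'_j\rangle)$ is a chain ending at $\langle K,K'\rangle$. Since $H$ has finitely many open subgroups, $a_\I(H)$ is accessible. In particular it is rigid, so $\I\subset\hI$.

If $L\le H$ and $(K_i)$ is a chain in $L$, then $(K_iH^\circ)$ is a chain of open subgroups of $H$. Hence $a_\I(L)\le a_\I(H)$, which gives closure under restriction. The rest of (I1) is clear. Finally, let $S\to T$ be an $H$-map with base and fibers in $\hI$. For each $t$ we have $a_\I(H)\le H_t$, and so $a_\I(H)\le a_\I(H_t)$. Thus $a_\I(H)$ acts trivially on $S$ and on $\Pi(S/T)$. This proves (I2) and saturation.
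\end{proof}

Let $D$ be a directed graph, possibly infinite and possibly with loops. A vertex is a \emph{source} if no edge ends at it. A \emph{$D$-system} consists of an $N_\infty$-operad $P_v$ for each vertex $v$, and an action of $P_v$ on $P_w$ for each edge $v\to w$. A map of $D$-systems is a family of maps of $G$-operads that commute with the actions. It is a \emph{weak equivalence} if each of these maps induces weak equivalences on all the fixed point spaces $P_v(S)^H$, that is, if its domain and codomain realize the same indexing systems.

\begin{definition}
A labelling $(\I_v)$ of the vertices of $D$ by indexing systems is \emph{coherent} if, for every edge $v\to w$,
\begin{enumerate}[(a)]
\item $(\I_v,\I_w)$ is compatible, and
\item $(\hI_v,\I_w)$ is compatible if $v$ is not a source.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:graph}
Let $G$ be a compact Lie group and $D$ a directed graph. A labelling $(\I_v)$ is coherent if and only if there is a $D$-system $(P_v)$ in which each $P_v$ realizes $\I_v$. Moreover, the localization of the category of $D$-systems at the weak equivalences is equivalent to the poset of coherent labellings, ordered by inclusion.
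\end{theorem}

We deduce this from two propositions, which are proven afterwards.

\begin{proposition}\label{prop:obstruction}
Let $P$, $Q$, and $R$ be $N_\infty$-operads such that $P$ acts on $Q$ and $Q$ acts on $R$. If $Q$ realizes $\I$ and $R$ realizes $\J$, then $(\hI,\J)$ is compatible.
\end{proposition}

\begin{proposition}\label{prop:monoids}
Let $(\I_v)$ be a coherent labelling. There are intersection $G$-monoids $N_v$, with $N_v$ distributing over $\I_v$, and maps $M(N_v,\I_v)\to N_w$ for all edges $v\to w$. These data are functorial for inclusions of coherent labellings.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
The labelling $\pi(P)$ realized by a $D$-system $P$ is coherent, by Theorem \ref{thm:pairs} and Proposition \ref{prop:obstruction}. Conversely, given a coherent labelling, take $N_v$ as in Proposition \ref{prop:monoids} and put $Q_v=Q(N_v,\I_v)$. By Theorem \ref{thm:split}, the admissible sets of $Q_v$ are $\I_v$. For each edge $v\to w$, the operad $Q_v$ acts on $Q_w$ through the maps
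\[
Q_v\subset C_{M(N_v,\I_v)}\longrightarrow C_{N_w}.
\]
By Lemma \ref{lem:E}, $(EQ_v)$ is a $D$-system realizing the labelling.

By Remark \ref{rem:functor}, this construction is a functor $s$ from coherent labellings to $D$-systems, and $\pi s=\mathrm{id}$. We finish with May's product trick. The product of two $D$-systems is a $D$-system, and it realizes the intersection of their labellings. So the projections $P\leftarrow P\times s\pi(P)\to s\pi(P)$ are natural weak equivalences. Hence $\pi$ and $s$ induce inverse equivalences after localization.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obstruction}]
Fix $H$ and let $K=a_\I(H)$. Every orbit of a member of $\hI(H)$ is a quotient of $H/K$. By Lemma \ref{lem:dist}, it suffices to show that $H/K$ distributes over $\J$. By Theorem \ref{thm:prescribed}, applied to the action of $Q$ on $R$, the relation $\perp$ on $Q(1)$ is irreflexive, and it suffices to find an $H$-clique in $Q(1)$ isomorphic to $H/K$.

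Let $h_1K,\dots,h_nK$ be the cosets other than $K$. The open subgroup $L_i=\langle K,h_i\rangle$ of $H$ is not rigid, for otherwise it would be accessible and so contained in $K$. Choose $S\in\I(L_i)$ with non-trivial action. Since $K$ is rigid, it acts trivially on $S$. So there is an $s\in S$ with $h_is\ne s$. Choose $q\in Q(S)^{L_i}$ and put $y_i=q|_s$. Then $y_i$ is $K$-fixed and $h_iy_i=q|_{h_is}$. Inserting $*$ in all inputs of $q$ other than $s$ and $h_is$, we obtain $q_i\in Q(2)$ with $q_i|_1=y_i$ and $q_i|_2=h_iy_i$.

Now choose $p\in P(n)^G$. The elements $u_j=p|_j$ are $G$-fixed and pairwise disjoint. Put
\[
y=\prod_{j=1}^nu_j\act y_j\in Q(1)^K,\qquad\text{so that}\qquad h_iy=\prod_{j=1}^nu_j\act h_iy_j .
\]
In each product the factors commute, by Lemma \ref{lem:interchange}. The binary operation $u_i\act q_i$ shows that $(u_i\act y_i)\perp(u_i\act h_iy_i)$. Moving the $i$th factors to the front and using \eqref{eq:ideal}, we obtain $y\perp h_iy$ for every $i$. By translation, $hy\perp h'y$ whenever $hK\ne h'K$. So the orbit $Hy$ is a clique isomorphic to $H/K$.
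\end{proof}

To prove Proposition \ref{prop:monoids}, we must show that repeated actions create no further obstructions. For this we need a property of intersection $G$-monoids that bounds their cliques and survives iteration of $M(-,\I)$.

\begin{definition}
An intersection $G$-monoid $N$ is \emph{$\I$-tame} if, for every $\I$-chain $(K_i,g_i)$ of length $r\ge1$, no $K_{r-1}$-fixed element $u\in N$ satisfies $u\perp g_ru$.
\end{definition}

\begin{lemma}\label{lem:tame}
Suppose that $N$ is $\I$-tame.
\begin{enumerate}[\upshape (i)]
\item If $\I\subset\J$, then $N$ is $\J$-tame.
\item An $\I$-accessible group $K$ acts trivially on every $K$-clique of $N$. Hence every $H$-clique of $N$ lies in $\hI(H)$.
\item The monoid $M(N,\I)$ is $\I$-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because every $\J$-chain is an $\I$-chain.

For (ii), we argue along a chain ending at $K$. The connected group $K_0$ acts trivially on the clique. If $K_{i-1}$ acts trivially and $u$ is in the clique, then $u\not\perp g_iu$ by tameness, so $u=g_iu$. Thus $K_i$ acts trivially.

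For (iii), take a chain of length $r\ge1$ and write $K=K_{r-1}$ and $g=g_r$. Suppose that $x\in M(N,\I)^K$ and $x\perp gx$. By Lemma \ref{lem:height}, there are $k$ and $u\in T_k(x)\cap gT_k(x)$ such that $b=x[k,u]$ and $b'=(gx)[k,u]$ are distinct elements of one block $\beta$. The set $T_k(x)$ is a $K$-clique of $N$, so $K$ fixes it pointwise by (ii). It contains both $g^{-1}u$ and $u$. These are not disjoint, by the tameness of $N$ applied to $g^{-1}u$, so they are equal. Lemma \ref{lem:height}(i) now shows that $K$ fixes $b$ and that $gb=b'$. Hence $K_r$ preserves $\beta$ and acts non-trivially on it. By (B1), this contradicts the rigidity of $K_r$.
\end{proof}

Several edges may end at the same vertex, so we also need free products. Let $(M_\alpha)$ be a family of monoids of the form $M(N_\alpha,\I_\alpha)$. By word length, $M_\alpha^+=M_\alpha\setminus\{1\}$ is an open and closed subsemigroup of $M_\alpha$. The free product is therefore the monoid in $G$-spaces
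\[
F=\coprod_{n\ge0}\ \coprod_{(\alpha_1,\dots,\alpha_n)}M^+_{\alpha_1}\times\dots\times M^+_{\alpha_n},
\]
where consecutive indices $\alpha_i$ are distinct. For $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_m)$ in $F$, write $x\perp y$ if there is an $i\le\min(n,m)$ such that $x_j=y_j$ for all $j<i$, and $x_i$ and $y_i$ are disjoint elements of the same $M_\alpha$.

\begin{lemma}\label{lem:freeprod}
With this relation, $F$ is an intersection $G$-monoid, and the inclusions $M_\alpha\to F$ are maps of such. If every $M_\alpha$ is $\J$-tame, then so is $F$. If every $M_\alpha$ distributes over $\J$, then so does $F$.
\end{lemma}

\begin{proof}
The relation is closed, symmetric, irreflexive, and $G$-invariant. It restricts to the given relation on $M_\alpha$, in which $1$ is disjoint from nothing. Suppose that $x\perp y$, with witness $i$. Multiplying $x$ on the right leaves $x_1,\dots,x_{i-1}$ unchanged and replaces $x_i$ by a right multiple, and likewise for $y$. The entries $x_1$ and $y_1$ lie in the same factor. So multiplying on the left by $z\in M_\alpha^+$ either prepends $z$ to both sequences, or replaces $x_1,y_1$ by $zx_1,zy_1$. Each of these operations preserves $\perp$, which proves \eqref{eq:ideal}.

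If $x\in F^K$ and $x\perp gx$, then some entry $x_i$, which is $K$-fixed, satisfies $x_i\perp gx_i$. This proves the claim about tameness.

For the last claim it suffices to consider an $H$-clique $T$ that is a single orbit. Then $T$ lies in one summand $M^+_{\alpha_1}\times\dots\times M^+_{\alpha_n}$. Let $T^{(i)}$ be its image in the first $i$ factors. In the tower $T=T^{(n)}\to\dots\to T^{(0)}=*$, the fiber over $t\in T^{(i-1)}$ is an $H_t$-clique of $M_{\alpha_i}$. Now apply Lemma \ref{lem:dist}(ii) repeatedly.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:monoids}]
Define recursively $N_w^0=1$ and $M_w^n=M(N_w^n,\I_w)$, and let $N_w^{n+1}$ be the free product of the $M_v^n$ over all edges $v\to w$. The empty free product is $1$.

Call a map of intersection $G$-monoids an \emph{embedding} if it reflects $\perp$ and is a homeomorphism onto an open and closed subspace. The functor $M(-,\J)$ preserves embeddings. Indeed, if $N\subset N'$ is an embedding, then the words in $N\times B$ form an open and closed union of equivalence classes of words in $N'\times B$, on which the two equivalence relations agree. Also, a splitting of a pair $(x,y)$ involves only letters that occur in $x$ or $y$. A free product of such embeddings is again an embedding. Starting from the embeddings $1\to N_w^1$, we thus obtain embeddings $N_w^n\subset N_w^{n+1}$ and $M_w^n\subset M_w^{n+1}$ for all $n$.

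Let $N_w=\bigcup_nN_w^n$, with the topology in which each $N_w^n$ is an open subspace. This is an intersection $G$-monoid. The monoid $M_w=M(N_w,\I_w)$ is the union of the $M_w^n$, so $N_w$ is the free product of the $M_v$ over the edges $v\to w$. This provides the maps $M_v\to N_w$. The whole construction is functorial in the labelling, by Remark \ref{rem:functor}.

We show by induction on $n$ that $N_w^n$ and $M_w^n$ are $\I_w$-tame for all $w$. The monoid $N_w^0$ is tame, because its relation is empty. If every $N_v^n$ is $\I_v$-tame, then so is $M_v^n$, by Lemma \ref{lem:tame}(iii). For an edge $v\to w$ we have $\I_v\subset\I_w$ by Lemma \ref{lem:dist}(iv), so $M_v^n$ is $\I_w$-tame by Lemma \ref{lem:tame}(i). Then $N_w^{n+1}$ is $\I_w$-tame by Lemma \ref{lem:freeprod}. This completes the induction, and it follows that each $M_v$ is $\I_v$-tame.

Now consider an edge $v\to w$. If $v$ is a source, then $M_v=M(1,\I_v)$, and its $H$-cliques lie in $\I_v(H)$ by Lemma \ref{lem:free}. Otherwise its $H$-cliques lie in $\hI_v(H)$, by Lemma \ref{lem:tame}(ii). In both cases coherence shows that $M_v$ distributes over $\I_w$. By Lemma \ref{lem:freeprod}, $N_w$ distributes over $\I_w$.
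\end{proof}

This completes the proof of Theorem \ref{thm:graph}. We now apply it to particular graphs.

\begin{corollary}\label{cor:self}
An indexing system $\I$ is realized by an $N_\infty$-operad that acts on itself if and only if $\I=\hI$.
\end{corollary}

\begin{proof}
Take $D$ to be a single loop. Coherence then says that $(\hI,\I)$ is compatible. By Lemmas \ref{lem:dist}(iv) and \ref{lem:hat}, this holds exactly when $\I=\hI$.
\end{proof}

\begin{corollary}\label{cor:cyclic}
The following are equivalent for a compact Lie group $G$.
\begin{enumerate}[\upshape (i)]
\item One can choose a realization $P_\I$ of each indexing system $\I$ so that $P_\I$ acts on $P_\J$ whenever $(\I,\J)$ is compatible.
\item Every saturated indexing system is realized by an $N_\infty$-operad that acts on itself.
\item The group $H/H^\circ$ is cyclic for every $H\le G$.
\end{enumerate}
For finite $G$, these conditions hold if and only if $G$ is cyclic.
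\end{corollary}

\begin{proof}
Clearly (i) implies (ii).

Suppose that (iii) fails for $L\le G$. Let $\I(H)$ consist of the finite $H$-sets on which every conjugate of $L$ contained in $H$ acts trivially. This satisfies (I1). If an $H$-map $S\to T$ has base and fibers in $\I$, then every such conjugate lies in each $H_t$, and so acts trivially on $S$ and on $\Pi(S/T)$. Thus $\I$ is a saturated indexing system. A proper open subgroup $K$ of $L$ contains no conjugate of $L$. So $K/L^\circ\in\I(K)$, and $K$ is rigid only if $K=L^\circ$. Since $L/L^\circ$ is not cyclic, it follows that $a_\I(L)=L^\circ$. Then $L/L^\circ$ lies in $\hI(L)$ but not in $\I(L)$, and (ii) fails by Corollary \ref{cor:self}.

Finally, assume (iii), and let $(\I,\J)$ be compatible. Given $H$, let $K$ be minimal among the open subgroups of $H$ with $H/K\in\I(H)$. By (I2), $K$ is rigid. By (iii), $K^\circ\le K$ underlies a chain of length one, so $K\le a_\I(H)$. Every orbit in $\hI(H)$ is thus a quotient of $H/K$, and $(\hI,\J)$ is compatible by Lemma \ref{lem:dist}. Now (i) follows from Theorem \ref{thm:graph}, applied to the graph whose vertices are the indexing systems and whose edges are the compatible pairs.
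\end{proof}

\begin{remark}
Two models of each indexing system suffice for every $G$. Take a graph with a multiplicative and an additive vertex for each indexing system, and one edge for each compatible pair. Every edge starts at a source, so the labelling is coherent. This gives realizations $P_\I$ and $Q_\I$ of each $\I$ such that $P_\I$ acts on $Q_\J$ exactly when $(\I,\J)$ is compatible.
\end{remark}

\appendix

\section{CW homotopy type}\label{appendix}

We defined $N_\infty$-operads by their fixed points, as in \cite{GW18}. For applications one also wants $P(n)$ to have the homotopy type of a $(G\times\Sigma_n)$-CW complex. In this appendix we verify this for the operads constructed in Theorems \ref{thm:pairs} and \ref{thm:graph}. If $G$ is finite, then the monoids used there are discrete, and the spaces of the operads are already equivariant CW complexes.

For general $G$, those monoids are disjoint unions of compact Hausdorff spaces. Indeed, $B$ is such a space, and the property passes to finite products, closed subspaces, free products, and unions along embeddings. It passes from $N$ to $M(N,\J)$, because $(N\times B)^n$ is a disjoint union of compact $\Sigma_n$-invariant subspaces. The spaces of our operads therefore have the form $EX$ with $X$ paracompact Hausdorff, and the following proposition applies with $\Gamma=G\times\Sigma_n$.

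\begin{proposition}
Let $\Gamma$ be a compact Lie group and $X$ a non-empty paracompact Hausdorff $\Gamma$-space. Let $\sF$ be the family of subgroups that fix a point of $X$, and let $Z$ be a $\Gamma$-CW complex that is a universal space for $\sF$. Then $EX$ is $\Gamma$-homotopy equivalent to $Z$.
\end{proposition}

\begin{proof}
All maps and homotopies in this proof are equivariant. The space $Z\times Z$ has the homotopy type of a $\Gamma$-CW complex \cite{Ill90}, necessarily with isotropy in $\sF$. So there is a homotopy $\mu\colon Z\times Z\times[0,1]\to Z$ from the first projection to the second, and we take it to be stationary near both ends. Hence any two maps from a $\Gamma$-space to $Z$ are homotopic. The same holds for $EX$. Induction over cells gives a map $Z\to EX$, so it remains to find a map $EX\to Z$.

We claim that every paracompact Hausdorff $\Gamma$-space $Y$ with isotropy in $\sF$ maps to $Z$. By the slice theorem \cite{Pal60}, each orbit has an invariant neighborhood that retracts onto it, and hence maps to $Z$. Choose a locally finite invariant partition of unity $(t_i)$, with totally ordered index set, and maps $f_i$ to $Z$ defined on invariant neighborhoods of the supports. For $y\in Y$, let $i_1<\dots<i_m$ be the indices with $t_i(y)>0$, and put
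\[
z_1=f_{i_1}(y),\qquad z_j=\mu\Big(z_{j-1},\,f_{i_j}(y),\,\frac{t_{i_j}(y)}{\sum_{i\le i_j}t_i(y)}\Big).
\]
At points near $y$, only finitely many further indices occur, and their weights are small. Since $\mu$ is stationary near its ends, the further indices preceding $i_1$ are erased at step $i_1$, and the steps for the remaining further indices change nothing. So $y\mapsto z_m$ is continuous, which proves the claim.

Let $X_0$ be the disjoint union of one orbit $\Gamma/H$ for each conjugacy class in $\sF$. There are countably many such classes \cite{Pal60}. So $X_0$ is a $k_\omega$-space, that is, the colimit of an increasing sequence of compact Hausdorff subspaces. Such spaces are paracompact Hausdorff, and they are closed under finite products, countable coproducts, and weak Hausdorff quotients; see \cite{FT77}. Thus $E(EX_0)$ is paracompact Hausdorff, and its isotropy lies in $\sF$. The claim gives maps $X\to Z$ and $E(EX_0)\to Z$, and induction over cells gives a map $Z\to EX_0$. The composite $EX\to EZ\to E(EX_0)\to Z$ is the required map.
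\end{proof}

\end{document}
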